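\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{assumption}[subsection]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title{Spectral projection and formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In~\cite{DCH}, Drummond-Cole and Horel showed that a differential graded algebra over an operad is formal, or formal up to a given order, when a suitable degree twisting of its homology lifts to the chain level. Their argument removes the higher operations one at a time.

We give a short proof of their theorem in full generality, in which all of these operations are removed at once. The isomorphism that does this is given by a closed formula, that of the projection onto the fixed points of a triangular linear operator.
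\end{abstract}

\maketitle

\section*{Introduction}
A differential graded algebra $A$ over an operad $P$ is formal if it is equivalent, as a $P$-algebra, to its homology $H$. If the operations of $P$ have degree zero, then each unit $\alpha$ of the ground ring gives an automorphism of $H$, the \emph{degree twisting} $\sigma_\alpha$, which multiplies $H_j$ by $\alpha^j$. An operation of degree $k$ on $H$ that commutes with $\sigma_\alpha$ is annihilated by $\alpha^k-1$. One therefore expects a lift of $\sigma_\alpha$ to $A$ to force the higher operations on $H$ to vanish.

This expectation goes back to Deligne--Griffiths--Morgan--Sullivan~\cite{DGMS}. It was confirmed in characteristic zero by Sullivan~\cite[Theorem~12.7]{Sullivan} and Guill\'en Santos--Navarro--Pascual--Roig~\cite{GNPR}, and Cirici--Horel~\cite{CH} obtained partial formality with torsion coefficients. Our subject is the following theorem of Drummond-Cole and Horel~\cite{DCH}. We keep their conventions and definitions, which are recalled below.

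\begin{maintheorem}
Let $P$ be an operad in modules over a commutative ring $R$, and let $A$ be a differential graded $P$-algebra whose homology $H$ is a homotopy retract of the chain complex $A$. Suppose that an endomorphism $\hat\sigma$ of the $P$-algebra $A$ induces $\sigma_\alpha$ on $H$, for some $\alpha\in R^\times$.
\begin{itemize}
\item If $\alpha^k-1\in R^\times$ for $1\le k\le n$, then $A$ is $n$-formal, and even $(n+1)$-formal.
\item If $\alpha^k-1\in R^\times$ for every $k\ge1$, then $A$ is formal.
\end{itemize}
\end{maintheorem}

The difficulty is that homotopy transfer turns $\hat\sigma$ into a $P_\infty$-endomorphism $S$ of $H$ of which $\sigma_\alpha$ is only the leading term. Drummond-Cole and Horel correct $S$ and the transferred structure together, by a sequence of isomorphisms. At each step they compute the first terms of an inverse and of two conjugates, and they match the new operation, term by term, with the equation saying that $S$ is a morphism. Then they pass to an infinite composite. (Their statement has $n$-formality, although their induction also reaches $n+1$.)

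We take from them the idea of conjugating $S$ to $\sigma_\alpha$. Our observation is that this is an eigenvector problem, in which the algebra structure plays no part. Divide $S$ by $\alpha^j$ in total degree $j$. The result is a triangular linear operator $U$ on the bar construction of $H$, with diagonal entries $1,\alpha^{-1},\alpha^{-2},\dots$. When all the $\alpha^k-1$ are units, its module of fixed points is $H$, and the projection onto it is
\[
f=\prod_{k\ge1}\frac{\alpha^kU-\id}{\alpha^k-1}.
\]
A linear map from the bar construction to $H$ is just what is needed to specify a $P_\infty$-morphism, and \emph{this projection is the formality isomorphism}. The first $n$ factors give the partial result. There is no sequence of intermediate structures, and no higher operation is ever expanded. The only outside input is the transfer theorem, which is already needed to define $n$-formality.

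The closest later work is due to Emprin, who extended the criterion to properads and to more general automorphisms of $H$. In~\cite[Theorem~4.9]{Emprin1} she uses Kaledin obstruction classes, which require factorials to be invertible. Her hypotheses already separate the solvability of an equation for morphisms from an injectivity condition on operations, and these correspond to the two steps of our proof. Refinements, one of them valid over any ring, are given in~\cite[Theorems~3.26 and~3.27]{Emprin2}. We do not aim at that generality, and we need no deformation complex, gauge action or obstruction class. An infinitesimal version of the criterion is proved by induction in~\cite{AS}, and~\cite{EH} is a survey of the subject.

The ingredients of our proof are classical. The equation $fS=\sigma_\alpha f$ is Schr\"oder's equation, familiar from the linearization theorems of Koenigs~\cite{Koenigs} and Poincar\'e. The product above is the Lagrange--Sylvester formula for a spectral projection. Eigenspaces are used to prove formality in~\cite{Deligne,PVdB,CH}, where they are taken in a model of $A$ over a field, under finiteness hypotheses. On the bar construction of $H$, triangularity makes such hypotheses unnecessary.

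\subsection*{Structure of the paper}
Section~\ref{sec: reminder} recalls standard definitions and facts. Section~\ref{sec: proof} proves the main theorem. Section~\ref{sec: variants}, on which that proof does not depend, gives two variants. One concerns homology concentrated in degrees divisible by a fixed integer. The other produces a zig-zag of strict quasi-isomorphisms without assuming a homotopy retract.

\subsection*{Conventions}
Gradings are homological, and $|x|$ is the total degree of a homogeneous element $x$. As in~\cite{DCH}, operads and cooperads are reduced and connected weight-graded. They are either non-symmetric, with $R$ arbitrary, or symmetric, with $R$ a $\mathbb{Q}$-algebra. We write $\sigma_\alpha$ for the degree twisting of any graded module. We allow $n=\infty$, in which case a condition such as $k\le n$ holds for all integers $k$.

\section{Reminder on homotopy algebras}
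\label{sec: reminder}
Our general reference is~\cite[Chapters~10 and~11]{LV}.

\begin{assumption}
The operad $P$ lies in degree zero. We fix a Koszul twisting morphism $\kappa:C\to P$, where $C$ is a conilpotent differential graded cooperad whose coaugmentation coideal lies in positive degrees. For instance, $C$ may be the bar construction of $P$.
\end{assumption}

\subsection{Cofree coalgebras}
For a graded module $V$, let $C(V)$ be the cofree conilpotent $C$-coalgebra, with structure map $\Delta:C(V)\to C(C(V))$. We split it according to the homological degree in $C$:
\[
C(V)=\bigoplus_{k\ge0}C_k(V),\qquad C_k(V)=\bigoplus_r C_k(r)\otimes_{\mathbb{S}_r}V^{\otimes r},
\]
omitting $\mathbb{S}_r$ in the non-symmetric case. We write $C_{\le k}(V)$ and $C_{<k}(V)$ for the partial sums, and $\epsilon$ for the projection onto $C_0(V)=V$. Note that
\begin{equation}
\label{eq: twist}
C(\sigma_\alpha)x=\alpha^{|x|-k}x\qquad\text{for }x\in C_k(V).
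\end{equation}

Coalgebra maps $F:C(V)\to C(W)$ correspond bijectively to degree zero linear maps $f:C(V)\to W$, by $f=\epsilon F$ and $F=C(f)\Delta$. We always pair upper and lower case letters in this way. The \emph{component} $f_k$ is the restriction of $f$ to $C_k(V)$. Coalgebra maps are triangular, in the following sense.

\begin{lemma}
\label{lemma: triangular}
Let $F$ be a coalgebra endomorphism of $C(V)$.
\begin{enumerate}
\item The map $F-C(f_0)$ sends $C_k(V)$ into $C_{<k}(V)$. More generally, if $f_i=0$ for $1\le i\le q$, then it sends $C_k(V)$ into $C_{<k-q}(V)$.
\item If $f_0=\id$, then $F$ is invertible and $F^{-1}-\id$ sends $C_k(V)$ into $C_{<k}(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $F=C(f)\Delta$ and $C(f_0)=C(f_0\epsilon)\Delta$. For $x\in C_k(V)$, the element $\Delta x$ is a sum of terms $c\otimes x_1\otimes\dots\otimes x_r$ with $c\in C_j(r)$, $x_l\in C_{i_l}(V)$ and $j+\sum i_l=k$. The maps $C(f)$ and $C(f_0\epsilon)$ send such a term into $C_j(V)$. They agree on it unless some $i_l$ exceeds $q$, and then $j<k-q$. This proves (1), whose first assertion is the case $q=0$. For (2), it follows that $\id-F$ is locally nilpotent, so that $F^{-1}=\sum_{j\ge0}(\id-F)^j$.
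\end{proof}

\subsection{Homotopy algebras}
\label{subsec: homotopy algebras}
A \emph{$P_\infty$-structure} on $V$ is a square-zero coderivation $M$ of $C(V)$ of degree $-1$. A \emph{$P_\infty$-morphism} is a coalgebra map $F$ that intertwines the coderivations. The structure $M$ is determined by $m=\epsilon M$. It is the sum of the differential of $C$, which sends $C_k(V)$ to $C_{k-1}(V)$, and of one term for each component $m_i$, which sends $C_k(V)$ to $C_{k-i}(V)$. The component $m_0$ is a differential on $V$, and $F$ is a \emph{quasi-isomorphism} if $f_0$ is one. We call $M$ \emph{minimal} if $m_0=0$. In that case
\begin{equation}
\label{eq: minimal}
M(C_k(V))\subset C_{<k}(V).
\end{equation}

If $M$ is minimal and $F$ is a coalgebra automorphism with $f_0=\id$, then $FMF^{-1}$ is a $P_\infty$-structure isomorphic to $M$. It is minimal and has the same component $m_1$. Indeed, for $x\in C_{\le1}(V)$, both $F^{-1}x-x$ and $Mx$ lie in $V$, where $M=0$ and $F=\id$. Hence $FMF^{-1}x=Mx$.

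A differential graded $P$-algebra is a $P_\infty$-algebra by way of $\kappa$. It has $m_k=0$ for $k\ge2$, because $\kappa$ has degree $-1$ and $P$ lies in degree zero. A morphism $g$ of $P$-algebras gives the $P_\infty$-morphism $C(g)$.

\subsection{Transfer and formality}
Let $A$ be a differential graded $P$-algebra whose homology $H$ is a homotopy retract of $A$. Thus there are chain maps $i:H\to A$ and $p:A\to H$, inducing the identity on homology, with $ip$ homotopic to $\id_A$. The next theorem originates with Kadeishvili~\cite{Kadeishvili}. See~\cite[\S10.3]{LV} and, for general ground rings,~\cite{Berglund}. We state it in the form used in~\cite{DCH}.

\begin{theorem}[Transfer theorem]
\label{theorem: transfer}
There is a minimal $P_\infty$-structure $M^t$ on $H$ such that $m^t_1$ is the induced $P$-algebra structure, and there are $P_\infty$-morphisms $J:(H,M^t)\to A$ and $\Pi:A\to(H,M^t)$ with zeroth components $i$ and $p$.
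\end{theorem}

\begin{defi}[{\cite{DCH}}]
The algebra $A$ is \emph{formal} if it admits a $P_\infty$-quasi-isomorphism to $H$ with its induced $P$-algebra structure. It is \emph{$n$-formal} if $M^t$ is isomorphic to a minimal $P_\infty$-structure $M'$ on $H$ with $m'_k=0$ for $2\le k\le n$.
\end{defi}

\section{Obtaining formality in one step}
\label{sec: proof}
In this section $n\le\infty$ is fixed, and $\alpha$ and $\alpha^k-1$ are units for $1\le k\le n$.

\subsection{The key lemma}
No $P_\infty$-structure appears in the following statement.

\begin{lemma}
\label{lemma: key}
Let $S$ be a coalgebra endomorphism of $C(V)$ with $s_0=\sigma_\alpha$. There is a coalgebra automorphism $F$ with $f_0=\id$ such that $S'=FSF^{-1}$ has $s'_0=\sigma_\alpha$ and $s'_k=0$ for $1\le k\le n$.
\end{lemma}
\begin{proof}
Define commuting linear operators on $C(V)$ by
\[
Ux=\alpha^{-|x|}Sx,\qquad Q_k=\frac{\alpha^kU-\id}{\alpha^k-1}\quad(1\le k\le n).
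\]
By Lemma~\ref{lemma: triangular}(1) and~\eqref{eq: twist}, we have $Ux\equiv\alpha^{-k}x$ modulo $C_{<k}(V)$ for $x\in C_k(V)$. So $Q_k$ sends $C_{\le k}(V)$ into $C_{<k}(V)$, while $U$ and all the $Q_k$ are the identity on $V$. Therefore $Q_1\cdots Q_k$ sends $C_{\le k}(V)$ into $V$, where further factors have no effect. This shows that
\begin{equation}
\label{eq: formula}
f=\epsilon\prod_{k=1}^{n}Q_k
\end{equation}
makes sense even for $n=\infty$, and that $f_0=\id$. For $x\in C_{\le k}(V)$ with $k\le n$, it also gives
\[
fUx=Q_1\cdots Q_kUx=UQ_1\cdots Q_kx=fx.
\]
Multiplying by $\alpha^{|x|}$, we find that $fS=\sigma_\alpha f$ on $C_{\le k}(V)$. By Lemma~\ref{lemma: triangular}(2), the coalgebra map $F$ has an inverse that preserves $C_{\le k}(V)$. On this submodule, then,
\[
s'=fSF^{-1}=\sigma_\alpha fF^{-1}=\sigma_\alpha\epsilon.\qedhere
\]
\end{proof}

\subsection{Applying the key lemma}
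The degree count from the introduction now works as it stands.

\begin{proof}[Proof of Main Theorem]
With the notation of Theorem~\ref{theorem: transfer}, the coalgebra map $S=\Pi\,C(\hat\sigma)\,J$ commutes with $M^t$ and has $s_0=p\hat\sigma i=\sigma_\alpha$. Take $F$ and $S'$ from Lemma~\ref{lemma: key} and put $M'=FM^tF^{-1}$. By~\S\ref{subsec: homotopy algebras}, this is a minimal $P_\infty$-structure with $m'_1=m^t_1$. It commutes with $S'$, so $s'M'=m'S'$.

Let $x\in C_k(H)$ be homogeneous, with $2\le k\le n+1$. By~\eqref{eq: minimal}, the element $M'x$ lies in $C_{<k}(H)$, where $s'=\sigma_\alpha\epsilon$. By Lemma~\ref{lemma: triangular}(1) with $q=k-1$, the element $S'x-C(\sigma_\alpha)x$ lies in $H$, where $m'=0$. Hence
\[
\alpha^{|x|-1}m'x=s'M'x=m'S'x=\alpha^{|x|-k}m'x.
\]
Since $\alpha$ and $\alpha^{k-1}-1$ are units, $m'_k=0$. For finite $n$, this says that $A$ is $(n+1)$-formal. For $n=\infty$, it says that $M'$ is the induced $P$-algebra structure on $H$. Then $F\Pi$, whose zeroth component is $p$, is the required $P_\infty$-quasi-isomorphism.
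\end{proof}

\begin{remark}
For $n=\infty$, the map $f$ is the only degree zero map $g:C(H)\to H$ with $g_0=\id$ and $gS=\sigma_\alpha g$. Indeed, such a map satisfies $gU=g$, so on $C_{\le k}(H)$ we have $g=gQ_1\cdots Q_k=f$. The infinite composite constructed in~\cite[Section~2]{DCH} has these two properties. Drummond-Cole and Horel remark there that they could not find a closed form for it. Formula~\eqref{eq: formula} provides one.
\end{remark}

\subsection{An example}
For $A_\infty$-algebras, $C_k(H)$ is a shifted copy of $H^{\otimes(k+1)}$. Let $x\in C_1(H)$ correspond to $v\otimes w$, so that $|x|=|v|+|w|+1$. Then $Sx=\alpha^{|v|+|w|}x+s_1(v,w)$, and
\[
f_1(v,w)=\frac{\alpha Ux-x}{\alpha-1}=\frac{s_1(v,w)}{\alpha^{|v|+|w|}(\alpha-1)}.
\]
This is the change of coordinates that removes the ternary operation in the warmup example of~\cite{DCH}, where it is found by expanding the equation for an $A_\infty$-morphism.

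\section{Two variants of the main theorem}
\label{sec: variants}
The same formula proves the variant in~\cite[Section~3]{DCH}, which is stated there with $cn$ in place of $c(n+1)$.

\begin{theorem}
Let $A$ be a differential graded $P$-algebra whose homology $H$ is a homotopy retract of $A$ and is concentrated in degrees divisible by $c\ge1$. Suppose that an endomorphism of $A$ acts on each $H_{cj}$ by $\alpha^j$, where $\alpha$ and $\alpha^k-1$ are units for $1\le k\le n$. Then $A$ is $c(n+1)$-formal if $n$ is finite, and formal if $n=\infty$.
\end{theorem}
\begin{proof}
Define $S$ as before. The part of $C(H)$ of total degree divisible by $c$ is $X=\bigoplus_kC_{ck}(H)$. It is preserved by coalgebra endomorphisms, and degree zero maps $C(H)\to H$ vanish on the other summands. For $x\in X$, put $Ux=\alpha^{-|x|/c}Sx$. This operator acts on $C_{ck}(H)$ by $\alpha^{-k}$ modulo lower summands. So~\eqref{eq: formula} defines $f$ on $X$, and we extend it by zero. The proof of Lemma~\ref{lemma: key} gives $s'_0=s_0$ and $s'_k=0$ for $1\le k\le cn$. The component $m'_k$ vanishes for degree reasons unless $k=cj+1$. For $1\le j\le n$, the equation $s'M'=m'S'$ gives $(\alpha^j-1)m'_{cj+1}=0$ as before.
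\end{proof}

One can also look for eigenspaces in $A$ itself. They need not span $A$, but homotopy eigenspaces are an adequate substitute. This yields formality in the classical sense, with no hypothesis on the underlying complex. The truncation at the end of the proof is the standard way of deducing formality from a pure weight grading; see~\cite{Deligne,EH}. We have not seen homotopy eigenspaces used to produce that grading.

\begin{theorem}
Let $A$ be any differential graded $P$-algebra with an endomorphism $\hat\sigma$ that induces $\sigma_\alpha$ on its homology $H$. If $\alpha$ and all the $\alpha^k-1$, $k\ge1$, are units, then there are quasi-isomorphisms of $P$-algebras $A\leftarrow B\to H$.
\end{theorem}
\begin{proof}
Let $\Lambda$ be the algebra of normalized cochains on the $1$-simplex in the non-symmetric case, and the commutative algebra $R[t,dt]$ in the symmetric case. The unit $R\to\Lambda$ is a chain homotopy equivalence. So $\Lambda\otimes A$ is a $P$-algebra, and evaluation at the endpoints is a surjective morphism $(e_0,e_1):\Lambda\otimes A\to A\times A$ whose two coordinates induce the same isomorphism on homology.

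For $w\in\mathbb{Z}$, define $E^w$ by the short exact sequence of complexes
\[
0\longrightarrow E^w\longrightarrow\Lambda\otimes A\xrightarrow{\ \hat\sigma e_0-\alpha^we_1\ }A\longrightarrow0.
\]
On $H_j$ the right hand map induces $\alpha^j-\alpha^w$, which is zero for $j=w$ and invertible otherwise. By the long exact sequence, $H_j(E^w)=0$ for $j>w$, and $e_0$ induces an isomorphism $H_w(E^w)\cong H_w$. Let $B^w\subset E^w$ be spanned by the cycles of degree $w$ and all elements of higher degree. Its homology is $H_w$, placed in degree $w$.

Since $\hat\sigma e_0$ and $e_1$ are morphisms of $P$-algebras, an operation of arity $r$ sends $E^{w_1}\otimes\dots\otimes E^{w_r}$ to $E^{w_1+\dots+w_r}$. Operations have degree zero and preserve cycles, so the same holds for the $B^w$. Thus the external direct sum $B=\bigoplus_wB^w$ is a $P$-algebra, and $e_0:B\to A$ is a quasi-isomorphism. Define $B\to H$ by sending $b\in B^w$ to the class of $e_0b$ if $|b|=w$, and to zero if $|b|>w$. This is a quasi-isomorphism of complexes. It respects the operations because the elements of the second kind span an ideal of the underlying graded algebra.
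\end{proof}

\begin{thebibliography}{DGMS75}

\bibitem[AS16]{AS}
M.~Abouzaid and I.~Smith, \emph{The symplectic arc algebra is formal}, Duke Math. J. \textbf{165} (2016), 985--1060.

\bibitem[Ber14]{Berglund}
A.~Berglund, \emph{Homological perturbation theory for algebras over operads}, Algebr. Geom. Topol. \textbf{14} (2014), 2511--2548.

\bibitem[CH22]{CH}
J.~Cirici and G.~Horel, \emph{\'Etale cohomology, purity and formality with torsion coefficients}, J. Topol. \textbf{15} (2022), 2270--2297; corrected version, arXiv:1806.03006.

\bibitem[DCH21]{DCH}
G.~C. Drummond-Cole and G.~Horel, \emph{Homotopy transfer and formality}, Ann. Inst. Fourier \textbf{71} (2021), no.~5, 2079--2116; arXiv:1906.03475.

\bibitem[Del80]{Deligne}
P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[DGMS75]{DGMS}
P.~Deligne, P.~Griffiths, J.~Morgan, and D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975), 245--274.

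\bibitem[EH24]{EH}
C.~Emprin and G.~Horel, \emph{Weight structures and formality}, arXiv:2406.19142.

\bibitem[Emp24]{Emprin1}
C.~Emprin, \emph{Kaledin classes and formality criteria}, arXiv:2404.17529.

\bibitem[Emp26]{Emprin2}
C.~Emprin, \emph{Formality transmission}, arXiv:2610.39767.

\bibitem[GNPR05]{GNPR}
F.~Guill\'en Santos, V.~Navarro, P.~Pascual, and A.~Roig, \emph{Moduli spaces and formal operads}, Duke Math. J. \textbf{129} (2005), 291--335.

\bibitem[Kad80]{Kadeishvili}
T.~Kadeishvili, \emph{On the homology theory of fibre spaces}, Russian Math. Surveys \textbf{35} (1980), no.~3, 231--238.

\bibitem[Koe84]{Koenigs}
G.~Koenigs, \emph{Recherches sur les int\'egrales de certaines \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{1} (1884), suppl\'ement, 3--41.

\bibitem[LV12]{LV}
J.-L. Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss., vol.~346, Springer, 2012.

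\bibitem[PV15]{PVdB}
A.~Polishchuk and M.~Van den Bergh, \emph{Semiorthogonal decompositions of the categories of equivariant coherent sheaves for some reflection groups}, arXiv:1503.04160.

\bibitem[Sul77]{Sullivan}
D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES \textbf{47} (1977), 269--331.

\end{thebibliography}

\end{document}
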